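# A necessary and sufficient condition for diffusion in translation-covariant quantum master equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, De Roeck and Maes proved a central limit theorem (CLT) for a quantum particle on $\mathbb Z^d$ under a translation-covariant Lindblad equation. They assumed a spectral gap for the momentum process and a generator twice differentiable in momentum. Assuming only the gap, we give a necessary and sufficient condition for the CLT. We identify the degenerate directions and prove a local limit theorem, for every initial state. Assuming smoothness and ergodicity but no gap, we show that the CLT is equivalent to a classical one. We also prove the ballistic behaviour those authors conjectured for a gapless model, with an arcsine limit law.

## 1. Setting and previous results

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^d$, with normalized Lebesgue measure $dk$. Identify $\ell^2(\mathbb Z^d)$ with $L^2(\mathbb T)$ by $\psi(k)=\sum_xe^{-ik\cdot x}\psi(x)$. Inner products are linear in the second argument.

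Let $H:\mathbb T\to\mathbb R$ be bounded and Borel, and let $\nu$ be a probability measure on $\mathbb T$. Let $a:\mathbb T\times\mathbb T\to\ell^2(\mathbb N)$ be Borel, with
$$\lambda(k):=\int|a(k,\theta)|^2\nu(d\theta)\le\Lambda<\infty .$$
Put $M_\theta(k,k')=\langle a(k',\theta),a(k,\theta)\rangle$. We study the master equation
$$\partial_t\rho_t(k,k')=\Big[i\big(H(k')-H(k)\big)-\tfrac{\lambda(k)+\lambda(k')}2\Big]\rho_t(k,k')+\int (M_\theta\rho_t)(k-\theta,k'-\theta)\,\nu(d\theta),\tag{1}$$
where $M_\theta\rho_t$ is the pointwise product. This is Holevo's form [2] of a bounded translation-covariant Lindblad generator, as used in [1].

Let $X_t$ have the position distribution $\mathbb P(X_t=x)=\langle x|\rho_t|x\rangle$, and put $\chi_t(p)=\mathbb Ee^{ip\cdot X_t}$. The momentum distribution is that of a Markov process $K_t$ which jumps from $k$ to $k+\theta$ at rate $|a(k,\theta)|^2\nu(d\theta)$. We write $P^t$ for its semigroup, $fP^t$ for the evolution of a density $f$, and $f_0$ for the initial momentum density.

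The two hypotheses of [1] are as follows.

* **(G) Gap.** There are a probability density $\mu$ and $C,c>0$ such that $\|fP^t-\mu\|_1\le Ce^{-ct}$ for all probability densities $f$.
* **(S) Smoothness.** $H$ and $M_\theta$ are $C^2$. The second derivatives of $M_\theta$ are bounded and equicontinuous, uniformly in $\theta$.

The main theorem of Clark, De Roeck and Maes [1] assumes (G), (S) and second-moment conditions on $\rho_0$. It states that $(X_t-tv)/\sqrt t\Rightarrow N(0,\sigma)$, with convergence of the velocity and the covariance. They also show that $\sigma\ge0$, and that its kinetic part is strictly positive under additional assumptions, including sectoriality.

Later work treats other models.

* Clark [3] extended the method to a hard-sphere model on $\mathbb R^3$. De Roeck and Fröhlich [4] treated a particle coupled to a thermal field. Fröhlich and Schenker [5] proved that the diffusion constant is positive and finite in the presence of static disorder. These works rely on both a gap and locality.
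* CLTs for open quantum walks are proved in [6, 7].
* For strong dephasing with hopping $|x|^{-\alpha}$, Catalano et al. [8] found the threshold $\alpha=(d+2)/2$.
* Wang, Fang and Ren [9] obtained Lévy walks, by coarse-graining, when scattering rates vanish at some momenta.

To my knowledge, [1] remains the general CLT for (1), and no necessary and sufficient condition was known. For classical Gibbs–Markov maps, a converse to the CLT is due to Gouëzel [10].

## 2. New results

### The gap alone

Write $\mu(F)=\int F\mu\,dk$ and $\Delta_pH=H(\cdot+p)-H$. Define
$$\mathcal D_p(F)=\iint\big|F(k)\,a(k+p,\theta)-F(k+\theta)\,a(k,\theta)\big|^2\,\nu(d\theta)\,\mu(k)\,dk,$$
$$\mathcal E(p)=\operatorname{Var}_\mu(\Delta_pH)+\inf_{|F|=1}\mathcal D_p(F).\tag{2}$$
The infimum is over Borel functions on $\mathbb T$ of modulus one.

**Theorem 1 (trichotomy).** *Assume only (G). For each $w\in\mathbb R^d$ there is $\kappa(w)\in[0,\infty]$ with*
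$$C^{-1}\limsup_{s\downarrow0}\frac{\mathcal E(sw)}{s^2}\le\kappa(w)\le C\liminf_{s\downarrow0}\frac{\mathcal E(sw)}{s^2},$$
*where $C$ does not depend on $w$. There is also $v(w)\in\mathbb R$ when $\kappa(w)<\infty$, and the following hold for every initial state.*

* *(a) If $\kappa(w)=0$, then $\{w\cdot X_t-tv(w)\}_{t\ge0}$ is tight, without rescaling. This case occurs exactly when $\mathcal E(sw)=0$ for all small $s>0$.*
* *(b) If $0<\kappa(w)<\infty$, then $(w\cdot X_t-tv(w))/\sqrt t\Rightarrow N(0,\kappa(w))$.*
* *(c) If $\kappa(w)=\infty$, then $\sup_y\mathbb P(|w\cdot X_t-y|\le R\sqrt t)\to0$ for every $R$.*

**Theorem 2 (sharp CLT).** *Assume only (G). The following are equivalent.*

* *(i) $\mathcal E(p)=O(|p|^2)$ as $p\to0$.*
* *(ii) For some initial state, some $t_n\to\infty$ and some $x_n\in\mathbb R^d$, the sequence $(X_{t_n}-x_n)/\sqrt{t_n}$ is tight.*
* *(iii) There are $v,\sigma$ such that $(X_t-tv)/\sqrt t\Rightarrow N(0,\sigma)$ for every initial state.*

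*When they hold, $w\cdot\sigma w=\kappa(w)$, and we have two further statements.*

**Local limit theorem.** *If $\mathcal E(p)>0$ for all $p\in\mathbb T\setminus\{0\}$, then $\sigma>0$. With $\varphi_\sigma$ the density of $N(0,\sigma)$, every initial state satisfies*
$$\sup_{x\in\mathbb Z^d}\Big|t^{d/2}\,\mathbb P(X_t=x)-\varphi_\sigma\Big(\frac{x-tv}{\sqrt t}\Big)\Big|\to0 .$$

**Moments.** *If $H$ and $k\mapsto a(k,\cdot)\in L^2(\nu;\ell^2)$ are Lipschitz and $\mathbb E|X_0|^2<\infty$, then $t^{-1}\mathbb E(X_t-tv)(X_t-tv)^{\mathsf T}\to\sigma$.*

Hypothesis (S) implies the Lipschitz condition, because $|a(k+p,\theta)-a(k,\theta)|^2$ is a mixed second difference of $M_\theta$. The Lipschitz condition implies (i), by taking $F=1$. Thus Theorem 2 contains all the convergence statements in the main theorem of [1].

The criterion is easy to apply. Hats denote Fourier coefficients.

* If $\mu$ is bounded, Parseval's identity gives (i) whenever $\sum_x|x|^2\big(|\hat H(x)|^2+\int|\hat a(x,\theta)|^2\nu(d\theta)\big)<\infty$.
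* For pure dephasing ($a$ a nonzero constant, $\nu=dk$), we have $\mathcal E(p)=\sum_x|\hat H(x)|^2|e^{ip\cdot x}-1|^2$. The CLT holds if and only if $\sum|x|^2|\hat H(x)|^2<\infty$. For bounded $H$, this gives the threshold of [8] at every dephasing strength.
* If $\mu>0$ a.e., then $\mathcal E(p)=0$ forces $\Delta_pH=0$. The positivity hypothesis of the local limit theorem then holds whenever the support of $\hat H$ generates $\mathbb Z^d$.
* Replacing $a(k,\theta)$ by $U(k+\theta)a(k,\theta)\overline{U(k)}$, for any Borel $U$ with $|U|=1$, leaves $\mathcal E$ unchanged. So the CLT can hold with no smoothness of $a$ at all.

### No gap

Under (S), put
$$m(k,\theta)=M_\theta(k,k),\qquad b(k,\theta)=\frac{\operatorname{Im}\nabla_2M_\theta(k,k)}{m(k,\theta)},\qquad J(k,\theta)=\operatorname{Re}\nabla_1\nabla_2^{\mathsf T}M_\theta(k,k).$$
Ratios with denominator $m=0$ are set to zero. Put $g(k)=\int(J-m\,bb^{\mathsf T})\,d\nu$. This matrix is bounded and nonnegative (Section 7). Let $t_i,\theta_i$ be the jump times and momentum transfers of $K$, started from $f_0$, and define the classical displacement
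$$S_t=\int_0^t\nabla H(K_u)\,du+\sum_{t_i\le t}b(K_{t_i-},\theta_i).$$

**Theorem 3.** *Assume (S).*

* *(a) For every initial state, $|\chi_t(p)-\mathbb Ee^{ip\cdot S_t}|\le Ct|p|^2+o(1)$ as $p\to0$, uniformly in $t$. Hence $X_t$ and $S_t$ have the same limit laws on every scale $L_t$ with $L_t/\sqrt t\to\infty$.*
* *(b) Suppose that $f_0P^t\to\mu$ in $L^1$, at any rate, where $\mu$ is an ergodic invariant density. Put $\Gamma=\mu(g)$. Then, for every $w$,*
$$\chi_t(w/\sqrt t)-e^{-w\cdot\Gamma w/2}\,\mathbb Ee^{iw\cdot S_t/\sqrt t}\to0 .$$
*In particular, $(X_t-tv)/\sqrt t\Rightarrow N(0,\sigma)$ if and only if $(S_t-tv)/\sqrt t\Rightarrow N(0,\sigma-\Gamma)$.*

**Corollary 4.**

* *(a) In Theorem 3(b), suppose that $K$ is reversible with respect to $\mu$. Write $\nabla H+\int mb\,d\nu=v+V$ with $\mu(V)=0$. If $\int_0^\infty\mu(V\cdot P^uV)\,du<\infty$, then $(X_t-tv)/\sqrt t$ has a centred Gaussian limit.*
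* *(b) Let $d=1$, $H\in C^2$ and $a(k,\theta)=\sqrt\Lambda\cos k$ with $\Lambda>0$, and let $\nu$ have a bounded density. Put $v_\pm=H'(\pm\pi/2)$. For every initial state,*
$$X_t/t\Rightarrow v_-+(v_+-v_-)Z,$$
*where $Z$ has the arcsine law on $[0,1]$.*

Part (a) covers, for example, finite-range $H$ with $a=1$ and $\nu=\frac12(\delta_\alpha+\delta_{-\alpha})$, where $\alpha$ generates a dense subgroup. There (G) fails. Part (b) treats the model conjectured to be ballistic in [1, §3.3].

**Method.** We follow a leading eigenvalue, as in Nagaev's method [11] and in [1]. Without (S), the fibre generators need not even be norm continuous, so the eigenvalue cannot be differentiated by perturbation theory. Instead we compare its real part with an exactly subadditive distance between system–environment states modulo phases. A related geometry was studied for finite-dimensional systems by Guţă and Kiukas [12]. Classical analogues of (1) are discussed in [1, 3].

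## 3. The fibre semigroups

A *record* $\omega$ on $[0,t]$ consists of times $t_1<\dots<t_n$ and transfers $\theta_1,\dots,\theta_n$, with $n\ge0$. Give records the measure $d\omega=\sum_n\prod_{i\le n}dt_i\,\nu(d\theta_i)$. For $k\in\mathbb T$, put $K_u=k+\sum_{t_i\le u}\theta_i$ and
$$A_t(k,\omega)=\exp\Big(-\int_0^t(iH+\tfrac12\lambda)(K_u)\,du\Big)\bigotimes_{i=1}^na(K_{t_i-},\theta_i).$$
Then $|A_t(k,\omega)|^2d\omega$ is the law of the record of the jump process started at $k$. In particular, $A_t(k)$ is a unit vector in $L^2(d\omega)$. Define
$$Q_p^tF(k)=\int\langle A_t(k+p,\omega),A_t(k,\omega)\rangle\,F(K_t)\,d\omega .$$
This is the Dyson series of $e^{t\mathcal L_p}F$, where
$$\mathcal L_pF(k)=\int M_\theta(k,k+p)F(k+\theta)\,\nu(d\theta)+\Big[i\Delta_pH(k)-\tfrac{\lambda(k)+\lambda(k+p)}2\Big]F(k).$$
Note that $Q_0^t=P^t$. By Fubini's theorem, these operators respect Lebesgue null sets.

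Write $\rho_0=\sum_n|\psi_n\rangle\langle\psi_n|$ and $f_p(k)=\sum_n\overline{\psi_n(k+p)}\psi_n(k)$. Then $\|f_p\|_1\le1$, and $f_p\to f_0$ in $L^1$ as $p\to0$. Since $\chi_t(p)=\int\rho_t(k,k+p)\,dk$, the Dyson series of (1) gives
$$\chi_t(p)=\int f_p\,Q_p^t1\,dk.\tag{3}$$

For every Borel set $E$, the Cauchy–Schwarz inequality gives
$$|Q_p^t(F1_E)(k)|^2\le P^t|F|^2(k)\cdot P^t1_{E+p}(k+p).\tag{4}$$
It also gives
$$|(Q^t_{q+p}-Q^t_q)F(k)|\le\varepsilon_t(p,k+q)\|F\|_\infty,\qquad\varepsilon_t(p,k):=\|A_t(k+p)-A_t(k)\|_{L^2(d\omega)}.\tag{5}$$
We have $\varepsilon_t\le2$. For fixed $t$, continuity of translations in $L^2$ shows that $\varepsilon_t(p,\cdot)\to0$ in measure as $p\to0$.

## 4. The leading eigenvalue without regularity

We assume (G) in Sections 4–6. The unmarked norm $\|\cdot\|$ is that of $L^2(\mu)$, and $\Pi F=\mu(F)$. We set $F/|F|=1$ where $F=0$.

By (4) and invariance of $\mu$, each $Q_p^t$ is a contraction on $L^\infty$ and on $L^2(\mu)$. Invariance also gives
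$$\iint|a(k,\theta)|^2|F(k+\theta)|^2\nu(d\theta)\mu(k)\,dk=\mu(\lambda|F|^2).$$
Hence $\mathcal L_p$ and the seminorm $\mathcal D_p^{1/2}$ are bounded on $L^2(\mu)$, uniformly in $p$. Expanding the square yields
$$\mathcal D_p(F)=-2\operatorname{Re}\langle F,\mathcal L_pF\rangle_\mu.\tag{6}$$

If $|F|=1$, put $x=F(k)a(k+p,\cdot)$ and $y=F(k+\cdot)a(k,\cdot)$ in $L^2(\nu;\ell^2)$. Then $(\bar F\mathcal L_pF-i\Delta_pH)(k)=\frac12(\langle x,y-x\rangle+\langle x-y,y\rangle)$. Therefore
$$\|\mathcal L_pF-i(\Delta_pH)F\|^2\le\Lambda\,\mathcal D_p(F)\qquad(|F|=1).\tag{7}$$

The dual form of (G) is $\|P^tF-\mu(F)\|_\infty\le Ce^{-ct}\|F\|_\infty$. With (4), it gives
$$\|Q_p^tF\|_\infty^2\le\|F\|^2+Ce^{-ct}\|F\|_\infty^2.\tag{8}$$
Interpolation with $L^1(\mu)$ shows that $\|P^t-\Pi\|\to0$. Put $\eta=10^{-4}$, and fix $T$ such that $Ce^{-cT}\le\eta$ in (G) and $\|P^T-\Pi\|\le\eta$.

**Lemma 5.** *For small $p$, the operator $\mathcal L_p$ on $L^2(\mu)$ has an eigenvalue $D(p)$ and a unit eigenvector $r=r_p$ with the following properties. Put $\gamma(p)=-\operatorname{Re}D(p)$ and $z=e^{TD(p)}$. On $\mathbb Cr\oplus r^\perp$,*
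$$Q_p^T=\begin{pmatrix}z&\beta\\0&B\end{pmatrix},\qquad\tfrac9{10}\le|z|\le1,\quad\|B\|\le\tfrac12,\quad\|\beta\|^2\le2T\gamma.\tag{9}$$
*Whenever $|F|=1$,*
$$\operatorname{dist}(F,\mathbb Cr)^2\le C\big(\operatorname{Var}_\mu(\Delta_pH)+\mathcal D_p(F)\big).\tag{10}$$
*With the normalization $\mu(r)\ge0$, we have $\|r-1\|\to0$ and $D(p)\to0$ as $p\to0$.*

*Proof.* For small $p$ we have $\|\mu(\cdot+p)-\mu\|_1\le\eta$. Then $P^T1_{E+p}\le\mu(E)+2\eta$ a.e., and (4) gives
$$\|Q_p^T(F1_E)\|\le(\mu(E)+2\eta)^{1/2}\|F\|.\tag{11}$$
Let $\|F\|=1$ and $E=\{|F|>100\}$, so that $\mu(E)\le\eta$. Apply (5) to $F1_{E^c}$, and apply (11), at $p$ and at $0$, to $F1_E$. This yields
$$\|Q_p^T-P^T\|\le100\|\varepsilon_T(p,\cdot)\|+2\sqrt{3\eta}.$$
Hence $\|Q_p^T-\Pi\|\le1/10$ for small $p$.

Since $\Pi$ is an orthogonal projection of rank one, $Q_p^T$ has a simple eigenvalue $z$ with $|z-1|\le1/10$. Its unit eigenvector $r$ is also an eigenvector of $\mathcal L_p$, which commutes with $Q_p^T$.

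From $z(1-\Pi)r=(1-\Pi)(Q_p^T-\Pi)r$ we get $\|(1-\Pi)r\|\le1/9$. For $y\perp r$ it follows that $\|\Pi y\|\le\|y\|/9$, and so $\|Q_p^Ty\|\le\|y\|/2$. Contractivity gives $\|\beta\|^2\le1-|z|^2\le2T\gamma$. This proves (9).

Let $|F|=1$, $e=\operatorname{Var}_\mu(\Delta_pH)+\mathcal D_p(F)$ and $\alpha=\mu(\Delta_pH)$. By (7), $\|(\mathcal L_p-i\alpha)F\|\le C\sqrt e$. Hence $\|(Q_p^T-e^{i\alpha T})F\|\le C\sqrt e$. If $y$ is the component of $F$ in $r^\perp$, then projecting gives $\|(B-e^{i\alpha T})y\|\le C\sqrt e$. This proves (10).

For $F=1$, both $e$ and $\alpha$ tend to zero, by continuity of translations and bounded convergence. Thus $r\to1$ and $\mathcal L_p1\to0$, so $D(p)=\langle r,\mathcal L_pr\rangle_\mu\to0$. ∎

**Lemma 6.** *For every initial state, $\sup_{t\ge0}|\chi_t(p)-e^{tD(p)}|\to0$ as $p\to0$.*

*Proof.* Fix $\tau$. By (3), (5) and (G), for all $t\geq 0$,
$$|\chi_{\tau+t}(p)-\mu(Q_p^t1)|\le\|f_p-f_0\|_1+\int f_0\,\varepsilon_\tau(p,\cdot)\,dk+Ce^{-c\tau}.$$
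Also $|\mu(Q_p^t1)-e^{(\tau+t)D(p)}|\le2\|r-1\|+\tau|D(p)|$. On $[0,\tau]$, both $\chi_t(p)$ and $e^{tD(p)}$ tend to $1$ uniformly, the former because $\{\rho_t\}_{t\le\tau}$ is compact in trace norm. Let $p\to0$ and then $\tau\to\infty$. ∎

Expanding the square and using $Q_p^tr=e^{tD}r$ gives
$$\iint\big|e^{it\operatorname{Im}D}r(k)A_t(k+p,\omega)-r(K_t)A_t(k,\omega)\big|^2d\omega\,\mu(k)\,dk=2-2e^{-t\gamma}\le2t\gamma.\tag{12}$$
The phase of $r$ may approach a constant very slowly. The next lemma shows that its modulus is controlled by $\gamma$ alone.

**Lemma 7.** *For small $p$,*
$$\big\||r|-1\big\|+\big\||r|\sqrt\mu-\sqrt{\mu(\cdot+p)}\big\|_{L^2(dk)}\le C\sqrt{\gamma(p)}.$$

*Proof. Step 1: $|r|\le2$.* Let $r_1=r\min(1,2/|r|)$ and $r_2=r-r_1$. By (8), $|Q_p^Tr_1|^2\le1+4\eta$. Since $r=z^{-1}Q_p^Tr$, we obtain
$$|r_2|=(|r|-2)_+\le\tfrac{10}9|Q_p^Tr_2|.$$
The set $\{r_2\neq0\}$ has $\mu$-measure at most $1/4$. So (11) gives $\|r_2\|\le\frac{10}9(\frac14+2\eta)^{1/2}\|r_2\|$, and $r_2=0$.

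*Step 2: the first term.* Put $u=|r|^2$. By (4) and Step 1, the function $P^Tu-|z|^2u$ takes values in $[0,4]$. Its mean is $1-|z|^2\le2T\gamma$, so its squared norm is at most $8T\gamma$. Since $\gamma$ is bounded, $\|(1-P^T)(u-1)\|\le C\sqrt\gamma$. As $\mu(u-1)=0$, we conclude that $\||r|-1\|\le\|u-1\|\le C\sqrt\gamma$.

*Step 3: Hellinger contraction* (compare [13]). Let $h(f,f')=\|\sqrt f-\sqrt{f'}\|_{L^2(dk)}$. We claim that $h(fP^T,\mu)\le\frac12h(f,\mu)$ for every probability density $f$.

Put $\phi=\sqrt f-\sqrt\mu$, $h=h(f,\mu)$, and $W=2\phi/\sqrt\mu$ on $\{\mu>0\}$. Then $f=\mu+\mu W+\phi^2$, $\|W\|\le2h$ and $\mu(W)=-h^2$. Therefore
$$fP^T=\mu+\mu W_1+W_2,\qquad W_1=(P^T-\Pi)^*W,\quad W_2=\phi^2P^T-h^2\mu .$$
Here $\|W_1\|\le2\eta h$ and $\|W_2\|_1\le\eta h^2$. Comparing both $fP^T$ and $\mu$ with $\mu(1+W_1)_+$ gives
$$|\sqrt{fP^T}-\sqrt\mu|\le\sqrt\mu\,|W_1|+\sqrt{|W_2|}.$$
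Thus $h(fP^T,\mu)\le(2\eta+\sqrt\eta)h$, which proves the claim.

*Step 4: the second term.* By (12), the two probability densities
$$u(k)\mu(k)|A_T(k+p,\omega)|^2\qquad\text{and}\qquad u(K_T)\mu(k)|A_T(k,\omega)|^2$$
are at Hellinger distance at most $\sqrt{2T\gamma}$. Put $f=(u\mu)(\cdot-p)$. Their images under $(k,\omega)\mapsto K_T+p$ are $fP^T$ and $f$, respectively. Taking images does not increase the Hellinger distance, so $h(fP^T,f)\le\sqrt{2T\gamma}$. Step 3 and the triangle inequality give $h(f,\mu)\le2\sqrt{2T\gamma}$. ∎

**Proposition 8.** *For small $p$, $C^{-1}\mathcal E(p)\le\gamma(p)\le C\mathcal E(p)$.*

*Proof.* By (6), $\mathcal D_p(r)=2\gamma$. Let $|F|=1$ and $e=\operatorname{Var}_\mu(\Delta_pH)+\mathcal D_p(F)$. Write $F=xr+y$ with $y\perp r$. By (10), $\|y\|^2\le Ce$, so $2\gamma|x|^2=\mathcal D_p(F-y)\le Ce$. Hence $\gamma=\gamma|x|^2+\gamma\|y\|^2\le Ce$. Taking the infimum over $F$ gives the upper bound.

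Conversely, take $F=r/|r|$. By Lemma 7, $\|F-r\|\le C\sqrt\gamma$. Hence $\mathcal D_p(F)\le C\gamma$ and $\|(\mathcal L_p-D)F\|\le C\sqrt\gamma$. Now (7) gives $\|i\Delta_pH-D\|\le C\sqrt\gamma$, so $\operatorname{Var}_\mu(\Delta_pH)\le C\gamma$. ∎

## 5. Subadditivity

Put $\Psi_t(k,\omega)=\sqrt{\mu(k)}A_t(k,\omega)$ and define
$$\delta_t(p)=\inf_{|F|=|G|=1}\big\|G(k)\Psi_t(k+p,\omega)-F(K_t)\Psi_t(k,\omega)\big\|_{L^2(dk\,d\omega)}.$$
Equivalently, $\delta_t(p)$ is the infimum of the distance from $U\Psi_t$ to $\Psi_t$ over unitaries of the form
$$(U\Phi)(k,\omega)=G(k)\overline{F(K_t)}\,\Phi(k+p,\omega).$$
Shifting $k$ by $p$ shifts $K_t$ by $p$. So the product of such unitaries for $p$ and $q$ is one for $p+q$. Therefore
$$\delta_t(p+q)\le\delta_t(p)+\delta_t(q).\tag{13}$$

**Lemma 9.** *There is $C$, independent of $t$, such that for every $t=nT$ with $n\ge21$, and all $p$ in a neighbourhood of $0$ depending on $t$,*
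$$(2t-41T)\,\gamma(p)\le\delta_t(p)^2\le(\sqrt{2t}+C)^2\,\gamma(p).$$

*Proof.* For the upper bound, take $F=r/|r|$ and $G=e^{it\operatorname{Im}D}F$. By Lemma 7 and invariance of $\mu$, the two vectors in the definition of $\delta_t$ are within $C\sqrt\gamma$ of the two vectors in (12) multiplied by $\sqrt{\mu(k)}$.

For the lower bound, Cauchy–Schwarz gives
$$\delta_t(p)^2=\inf_{F,G}\Big(2-2\operatorname{Re}\int\bar G\sqrt{\mu(\cdot+p)\,\mu}\;Q_p^tF\,dk\Big)\ge2-2\|Q_p^t\|\ge1-\|Q_p^t\|^2.$$
By (9), the upper right block of $Q_p^{nT}$ is $\sum_{j<n}z^{n-1-j}\beta B^j$, which has norm at most $2\|\beta\|$. Take $p$ so small that $|z|^{2n}\ge1/2$. For a unit vector $xr+y$ with $y\perp r$,
$$\|Q_p^t(xr+y)\|^2\le|z|^{2n}(1-\|y\|^2)+4\|\beta\|\|y\|+4\|\beta\|^2+\tfrac14\|y\|^2\le|z|^{2n}+20\|\beta\|^2.$$
Thus $\delta_t(p)^2\ge1-e^{-2t\gamma}-40T\gamma$. Since $\gamma(p)\to0$, the lower bound follows. ∎

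**Proposition 10.** *The limit $\kappa(w)=\lim_{s\downarrow0}2\gamma(sw)/s^2$ exists in $[0,\infty]$. If $\kappa(w)=0$, then $\gamma(sw)=0$ for all small $s>0$. If $\kappa$ is everywhere finite, then $\gamma(p)=O(|p|^2)$.*

*Proof.* Fix $t$ as in Lemma 9, so that $\delta_t(p)\to0$ as $p\to0$. For $s_0>0$, (13) gives $\delta_t(s_0w)\le\lfloor s_0/s\rfloor\delta_t(sw)+o(1)$ as $s\downarrow0$. Hence
$$\ell_t(w):=\sup_{s>0}\frac{\delta_t(sw)}s=\lim_{s\downarrow0}\frac{\delta_t(sw)}s .$$
By Lemma 9,
$$\frac{\ell_t(w)^2}{(\sqrt{2t}+C)^2}\le\liminf_{s\downarrow0}\frac{\gamma(sw)}{s^2}\le\limsup_{s\downarrow0}\frac{\gamma(sw)}{s^2}\le\frac{\ell_t(w)^2}{2t-41T}.$$
The ratio of the two denominators tends to $1$ as $t\to\infty$, so the limit exists.

If $\kappa(w)=0$, then $\ell_t(w)=0$, so $\delta_t(sw)=0$ for all $s>0$. If $\kappa$ is everywhere finite, applying (13) along the coordinate axes gives $\delta_t(p)=O(|p|)$. Lemma 9 transfers both statements to $\gamma$. ∎

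## 6. Proofs of Theorems 1 and 2

### Theorem 1

Propositions 8 and 10 give the bounds on $\kappa=\kappa(w)$ and the characterization of $\kappa=0$. Put $Y_t=w\cdot X_t$. By Lemma 6,
$$|\chi_t(sw/\sqrt t)|\to e^{-\kappa s^2/2}\qquad(s\ne0).\tag{14}$$

*The case $\kappa=\infty$.* Apply Esseen's concentration inequality
$$\sup_y\mathbb P(|Y-y|\le R)\le CR\int_{|s|\le1/R}|\mathbb Ee^{isY}|\,ds$$
to $Y=Y_t/\sqrt t$. Dominated convergence gives (c).

*Gaussian limit for $\kappa<\infty$.* Let $y_t$ be the smallest median of $Y_t$. It is Borel in $t$, because the law of $Y_t$ is continuous in total variation. By (14), the symmetrization of $Y_t/\sqrt t$ converges to $N(0,2\kappa)$. The symmetrization inequality then shows that $(Y_t-y_t)/\sqrt t$ is tight as $t\to\infty$. By Cramér's decomposition theorem, every limit point is Gaussian with variance $\kappa$. It also has median $0$. Therefore
$$(Y_t-y_t)/\sqrt t\Rightarrow N(0,\kappa).\tag{15}$$

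*Linear centring.* We use the standard fact that if $x_n$ is real and $e^{isx_n}\to1$ for all $s>0$, then $x_n\to0$.

Fix $\alpha>0$. Lemma 6 gives $\chi_{(1+\alpha)t}(p)-\chi_t(p)\chi_{\alpha t}(p)\to0$ for $p=sw/\sqrt t$. Together with (15), this yields
$$y_{(1+\alpha)t}-y_t-y_{\alpha t}=o(\sqrt t).$$
The case $\alpha=1$ and a geometric series show that $\bar y(t)=\lim_n2^{-n}y_{2^nt}$ exists, with $y_t-\bar y(t)=o(\sqrt t)$. The general case shows that $\bar y$ is additive on $(0,\infty)$. It is Borel, so $\bar y(t)=v(w)t$ for some $v(w)$. This proves the CLT whenever $\kappa<\infty$.

Put $\vartheta(s)=\operatorname{Im}D(sw)$. Applying this CLT and Lemma 6 at $t=\tau/s^2$ gives $\exp(i\tau(\vartheta(s)-v(w)s)/s^2)\to1$ for all $\tau>0$. Hence
$$\vartheta(s)=v(w)s+o(s^2).\tag{16}$$
In particular, $v(w)$ does not depend on the initial state. This proves (b).

*The case $\kappa=0$.* Here $\gamma(sw)=0$ for small $s>0$, so $\inf_t|\chi_t(sw)|\to1$ as $s\to0$. By symmetrization, $\{Y_t-y_t\}_{t\ge0}$ is tight. With Lemma 6, this gives $\sup_t|e^{i(t\vartheta(s)-sy_t)}-1|\le1/2$ for small $s$. Consequently
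$$\sup_t\big|e^{it(\vartheta(2s)-2\vartheta(s))}-1\big|\le3/2,$$
which forces $\vartheta(2s)=2\vartheta(s)$. By (16), $\vartheta(s)=v(w)s$ for small $s$. Lemma 6 now gives $\sup_t|\mathbb Ee^{is(Y_t-tv(w))}-1|\to0$ as $s\to0$, which proves (a). ∎

### The equivalences in Theorem 2

By Theorem 1, each of (i) and (ii) implies that $\kappa$ is everywhere finite. Conversely, suppose it is. Propositions 8 and 10 give (i).

Put $v=(v(e_j))_{j\le d}$. Then $(X_t-tv)/\sqrt t$ is tight, which forces $v(w)=w\cdot v$. All one-dimensional projections converge to centred Gaussians, so the Cramér–Wold theorem gives (iii), with $w\cdot\sigma w=\kappa(w)$. Clearly (iii) implies (ii). ∎

### The local limit theorem

*Small frequencies.* Let $\delta=\delta_{21T}$. It is continuous, by (13) and continuity at $0$. On a small ball $|p|\le p_1$, the functions $\delta^2$, $\gamma$ and $\mathcal E$ are comparable. So $\delta$ has a positive minimum on $p_1/2\le|p|\le p_1$. For $0<|p|\le p_1$ and $N=\lfloor p_1/|p|\rfloor$, we get $\delta(p)\ge\delta(Np)/N\ge c|p|$. Thus $\gamma(p)\ge c|p|^2$ and $\sigma>0$.

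The block form (9) gives $\|Q_p^t\|\le Ce^{-t\gamma(p)}$, because $\|B\|\le\frac59|z|$. By (3) and (8),
$$|\chi_{2t}(p)|^2\le\|Q_p^t1\|^2+Ce^{-ct}\le C'e^{-c't|p|^2}\qquad(|p|\le p_1).\tag{17}$$

*Other frequencies.* Let $q\in\mathbb T\setminus\{0\}$. We claim that $\|Q_q^t\|_{\infty\to\infty}\to0$. Otherwise $\mathcal L_q$, acting on $L^\infty(dk)$, has a spectral point $i\alpha$ with $\alpha$ real. This point lies on the boundary of the spectrum, so there are $F_n$ with $\|F_n\|_\infty=1$ and $\|(\mathcal L_q-i\alpha)F_n\|_\infty\to0$.

For each $t$ we have $\|Q_q^tF_n\|_\infty\to1$, so (8) forces $\|F_n\|\to1$. Hence $G_n=F_n/|F_n|$ satisfies $\|G_n-F_n\|\to0$ and $\|(\mathcal L_q-i\alpha)G_n\|\to0$. By (6), $\mathcal D_q(G_n)\to0$. By (7), $\Delta_qH=\alpha$ holds $\mu$-a.e. Thus $\mathcal E(q)=0$, a contradiction.

Choose $\tau$ with $\|Q_q^\tau\|_{\infty\to\infty}\le1/4$. By (5), for $p$ near $q$ we have $\|Q_p^\tau F\|\le1/2$ whenever $|F|\le1$. By (8), $\|Q_p^{T+\tau}\|_{\infty\to\infty}^2\le1/4+\eta$ for these $p$. Compactness now gives $|\chi_t(p)|\le Ce^{-ct}$ uniformly outside the ball $|p|<p_1$.

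*Conclusion.* By Fourier inversion,
$$t^{d/2}\mathbb P(X_t=x)=(2\pi)^{-d}\int_{\sqrt t[-\pi,\pi]^d}e^{-i\xi\cdot(x-tv)/\sqrt t}\,\big[e^{-i\sqrt t\,\xi\cdot v}\chi_t(\xi/\sqrt t)\big]\,d\xi .$$
The bracket converges pointwise to $e^{-\xi\cdot\sigma\xi/2}$. By (17) and the preceding paragraph, it is bounded by $Ce^{-c|\xi|^2}$ on the domain of integration. Dominated convergence gives the result, uniformly in $x$. ∎

### Moments

Fix $w$ and let $p=sw$ with $s>0$ small. For a probability density $f$, put
$$N_t(f)^2=\int f(k)\,\big\|e^{it\vartheta(s)}A_t(k+p)-A_t(k)\big\|^2_{L^2(d\omega)}\,dk .$$
Splitting the record at time $\tau$ factorizes $A_{\tau+t}$. The triangle inequality then gives
$$N_{\tau+t}(f)\le N_\tau(f)+N_t(fP^\tau).$$

The Lipschitz hypothesis gives $\|\mathcal L_p-\mathcal L_0\|_{\infty\to\infty}\le Cs$ and $|\operatorname{Re}\mathcal L_p1|\le Cs^2$. For $\tau\le1$ we have $Q_p^\tau1=1+\int_0^\tau P^u\mathcal L_p1\,du+O(s^2)$, so $\varepsilon_\tau^2=2-2\operatorname{Re}Q_p^\tau1\le Cs^2$. With (16) and iteration, $N_t(f)\le C(1+t)s$ for every density $f$. By (G), it follows that
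$$N_t(f_0P^\tau)\le N_t(\mu)+Ce^{-c\tau/2}(1+t)s.$$
By (12), and by (10) with $F=1$,
$$N_t(\mu)\le\sqrt{2t\gamma(p)}+2\|r-1\|\le\sqrt{2t\gamma(p)}+Cs.$$

Let $\psi=(\psi_n)_n$. By (3), $\chi_t(p)$ is the inner product of the unit vector $\psi\otimes A_t$ with its translate in $k$. Hence
$$(1-|\chi_t(p)|^2)^{1/2}\le(2-2|\chi_t(p)|)^{1/2}\le s(\mathbb EY_0^2)^{1/2}+N_t(f_0).$$
Divide by $s$ and let $s\downarrow0$. Fatou's lemma, applied to the symmetrization, gives
$$(\operatorname{Var}Y_{\tau+t})^{1/2}\le\sqrt{\kappa t}+C(1+\tau)+Ce^{-c\tau/2}(1+t).$$
Taking $\tau=t^{1/4}$ shows that $\limsup t^{-1}\operatorname{Var}Y_t\le\kappa$.

The variables $(Y_t-tv(w))/\sqrt t$ are tight with bounded variance, hence bounded in $L^2$. By the CLT their means tend to $0$. Fatou's lemma and the variance bound then show that their second moments tend to $\kappa$. Polarization completes the proof. ∎

## 7. Without a gap

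### Proof of Theorem 3

*Comparing generators.* Fix $w$ and put $p=sw$. Apply Cauchy–Schwarz to $a(k,\theta)$ and $(a(k+sw,\theta)-a(k,\theta))/s$, and let $s\to0$. This gives
$$|w\cdot\nabla_2M_\theta(k,k)|^2\le m\;w\cdot Jw .$$
Hence $mb=\operatorname{Im}\nabla_2M_\theta(k,k)$ everywhere, $m|b|^2\le C$, and $g$ is bounded and nonnegative.

Use the symmetric contraction semigroup
$$\tilde Q_p^tF(k)=\int\langle A_t(k+\tfrac p2,\omega),A_t(k-\tfrac p2,\omega)\rangle F(K_t)\,d\omega .$$
Its generator $\tilde{\mathcal L}_p$ is obtained from that of $Q_p^t$ by replacing $k$ and $k+p$ in the coefficients with $k-p/2$ and $k+p/2$. By (3), as $p\to0$,
$$\chi_t(p)=\int f_0\,\tilde Q_p^t1\,dk+o(1)\quad\text{uniformly in }t.\tag{18}$$

By (S), uniformly in $k$ and $\theta$,
$$M_\theta(k-\tfrac p2,k+\tfrac p2)=m+is\,m\,w\cdot b+s^2m_2+o(s^2),$$
$$\tfrac12\big(\lambda(k-\tfrac p2)+\lambda(k+\tfrac p2)\big)=\lambda(k)+s^2\int\big(m_2+\tfrac12w\cdot Jw\big)\,d\nu+o(s^2),$$
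$$H(k+\tfrac p2)-H(k-\tfrac p2)=p\cdot\nabla H(k)+o(s^2).$$
Here $m_2=\frac18(w\cdot\nabla_1-w\cdot\nabla_2)^2M_\theta(k,k)$ is real and bounded.

The classical semigroup $C_p^tF(k)=\mathbb E_k[e^{ip\cdot S_t}F(K_t)]$ has generator
$$\mathcal C_pF(k)=\int m\,\big(e^{ip\cdot b}F(k+\theta)-F(k)\big)\,d\nu+ip\cdot\nabla H(k)F(k).$$
Put $\tilde m=m_2+\frac12m(w\cdot b)^2$. Expanding $e^{ip\cdot b}$ and using $m|b|^2\le C$, we find, for $|F|\le1$,
$$s^{-2}(\tilde{\mathcal L}_p-\mathcal C_p)F(k)=\int\tilde m\,\big(F(k+\theta)-F(k)\big)\,d\nu-\tfrac12\,w\cdot g(k)w\,F(k)+O(e_s(k)).\tag{19}$$
The functions $e_s$ do not depend on $F$, are uniformly bounded, and tend to zero pointwise.

These bounds are uniform over unit vectors $w$, so $\|\tilde{\mathcal L}_p-\mathcal C_p\|_{\infty\to\infty}\le C|p|^2$. Both semigroups are contractions. Duhamel's formula and (18) prove (a).

*Averaging.* For (b), we first check that $\tilde m=0$ a.e. on $\{m=0\}$. If $m(k,\theta)=0$, then $M_\theta(k,\cdot)$ and $M_\theta(\cdot,k)$ vanish identically. Therefore $\tilde m=m_2=-\frac18(w\cdot\nabla)^2m$ at that point. The gradient of a $C^1$ function vanishes a.e. on its zero set. Applying this twice, for each $\theta$, proves the claim.

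Put $\alpha=\frac12w\cdot\Gamma w$ and $\hat C^t=e^{-\alpha s^2t}C_p^t$. Let $\mathcal B$ be $\alpha$ plus the main term on the right of (19). Define the additive functional
$$W_\tau=\sum_{t_i\le\tau}\frac{\tilde m}{m}(K_{t_i-},\theta_i)+\int_0^\tau\Big(\alpha-\tfrac12w\cdot gw-\int\tilde m\,d\nu\Big)(K_u)\,du .$$
Then $\mathbb E_k|W_\tau|\le C\tau$ and $\mathbb E_\mu W_\tau=0$. The $L^1$ ergodic theorem gives $\mathbb E_\mu|W_\tau|=o(\tau)$. By the claim, the compensation formula and the Markov property,
$$\int_0^\tau P^u\mathcal BP^{\tau-u}F(k)\,du=\mathbb E_k[W_\tau F(K_\tau)]\qquad\text{for a.e. }k.$$

Both $\tilde{\mathcal L}_p$ and $\mathcal C_p$ equal $\mathcal L_0+O(s)$ in operator norm. So for fixed $\tau$ and $|F|\le1$, Duhamel's formula gives
$$|(\tilde Q_p^\tau-\hat C^\tau)F(k)|\le s^2\big(\mathbb E_k|W_\tau|+e_{s,\tau}(k)\big)\qquad\text{a.e.}$$
Here $e_{s,\tau}=C\int_0^\tau P^ue_s\,du+C_\tau s$ is bounded and tends to zero pointwise.

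Take $s=t^{-1/2}$ and $N=\lfloor t/\tau\rfloor$. Use $|\hat C^uF|\le P^u|F|$ in the identity
$$\tilde Q_p^{N\tau}-\hat C^{N\tau}=\sum_{n<N}\hat C^{n\tau}(\tilde Q_p^\tau-\hat C^\tau)\tilde Q_p^{(N-n-1)\tau}.$$
The remaining time interval contributes $O(\tau/t)$. Hence
$$\Big|\int f_0(\tilde Q_p^t-\hat C^t)1\,dk\Big|\le\frac1t\sum_{n<N}\int(f_0P^{n\tau})(k)\big(\mathbb E_k|W_\tau|+e_{s,\tau}(k)\big)\,dk+\frac{C\tau}t .$$
Since $f_0P^{n\tau}\to\mu$, the right side tends to $\mathbb E_\mu|W_\tau|/\tau$ as $t\to\infty$. Let $\tau\to\infty$ and use (18). The stated equivalence follows from Lévy's continuity theorem. ∎

### Proof of Corollary 4(a)

The process $S_t-tv$ equals $\int_0^tV(K_u)\,du$ plus a compensated jump sum. The latter is a square-integrable martingale, because $m|b|^2\le C$.

We use the Kipnis–Varadhan theorem [14]. For a stationary, ergodic, reversible process and a centred $V\in L^2(\mu)$ satisfying our integrability condition, it states that $\int_0^tV(K_u)\,du$ is a square-integrable martingale additive functional plus a term that is $o(\sqrt t)$ in probability.

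The CLT for martingales with stationary ergodic increments therefore applies to $S_t-tv$ when $K_0\sim\mu$. When $K_0\sim f_0$, the law of $S_{\tau+t}-S_\tau$ is within $\|f_0P^\tau-\mu\|_1$ of the stationary law of $S_t$ in total variation. Letting $t\to\infty$ and then $\tau\to\infty$ gives the same limit. Now apply Theorem 3(b). ∎

### Proof of Corollary 4(b)

Here $b=0$. By Theorem 3(a), it suffices to treat $S_t=\int_0^tH'(K_u)\,du$. We prove a Markov-modulated form of Lamperti's arcsine law [15].

Fix $\xi\in\mathbb R$. Put $\alpha(k)=1-i\xi H'(k)$, $\alpha_\pm=1-i\xi v_\pm$ and $RF(k)=\int F(k+\theta)\,\nu(d\theta)$. For $\zeta>0$, let
$$u(k)=\zeta\int_0^\infty e^{-\zeta t}\,\mathbb E_ke^{i\zeta\xi S_t}\,dt .$$
Then $|u|\le1$, and the resolvent equation reads $(\zeta\alpha+\lambda)u=\zeta+\lambda Ru$. Thus
$$h:=u-Ru=\frac{\zeta(1-\alpha Ru)}{\zeta\alpha+\lambda},\qquad\int h\,dk=0.$$
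Since $|\zeta\alpha+\lambda|\ge\zeta+\Lambda\cos^2k$, we have $\|h\|_1=O(\sqrt\zeta)$.

The operator $R$ is bounded from $L^1$ to $L^\infty$. On mean-zero functions in $L^2(dk)$ it has norm $\sup_{x\ne0}|\hat\nu(x)|<1$. With $c_\zeta=\int u\,dk$, it follows that
$$Ru-c_\zeta=\sum_{n\ge1}R^nh=O(\sqrt\zeta)\quad\text{uniformly in }k.$$

For continuous $\phi$, the substitution $k=\pm\pi/2+\sqrt\zeta\,y$ and dominated convergence give
$$\int\frac{\sqrt\zeta\,\phi}{\zeta\alpha+\lambda}\,dk\to\frac1{2\sqrt\Lambda}\sum_\pm\phi(\pm\pi/2)\,\alpha_\pm^{-1/2}.$$
Inserting this into $\zeta^{-1/2}\int h\,dk=0$ yields
$$c_\zeta\to\frac{\alpha_+^{-1/2}+\alpha_-^{-1/2}}{\alpha_+^{1/2}+\alpha_-^{1/2}}=\alpha_+^{-1/2}\alpha_-^{-1/2}=\mathbb E\frac1{1-i\xi U},\qquad U=v_-+(v_+-v_-)Z .$$
The last equality is the elementary integral $\frac2\pi\int_0^{\pi/2}(\alpha_+\sin^2x+\alpha_-\cos^2x)^{-1}dx$. Since $h\to0$ boundedly a.e., $\int f_0u\,dk$ has the same limit.

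Finally, the functions $\tau\mapsto\mathbb E\exp(i\xi\zeta S_{\tau/\zeta})$ are uniformly bounded and uniformly Lipschitz. Replacing $(\zeta,\xi)$ above by $(y\zeta,\xi/y)$ shows that their Laplace transforms converge, at every $y>0$, to that of $\tau\mapsto\mathbb Ee^{i\xi\tau U}$. The Arzelà–Ascoli theorem and uniqueness of Laplace transforms give pointwise convergence. Taking $\tau=1$ proves $S_t/t\Rightarrow U$. ∎
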